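\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ol}{\overline}
\newcommand{\Case}[1]{\medskip\noindent{\bf Case #1.}}

\begin{document}

\title[The Heawood family: a short proof]{A short proof that the graphs in
the Heawood family are intrinsically knotted or completely 3-linked}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57M15; Secondary 57K10}
\keywords{Spatial graph, Heawood family, Linking number,
$\triangle Y$-exchange}

\begin{abstract}
Hanaki, Nikkuni, Taniyama and Yamazaki proved that each of the twenty graphs
related to $K_{7}$ by $\triangle Y$- and $Y\triangle$-exchanges is
intrinsically knotted or completely $3$-linked, and is minor-minimal with
this property. We give a short proof. It starts from a single link with odd
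linking number and reroutes each of the two components in turn.
\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and all embeddings are piecewise linear.
A {\it spatial embedding} of a graph $G$ is an embedding of $G$ into the
$3$-sphere. It sends each cycle of $G$ to a knot and each union of disjoint
cycles to a link. We write $[v_{1}v_{2}\cdots v_{k}]$ for the cycle, and
$\ol{v_{1}v_{2}\cdots v_{k}}$ for the path, through the vertices
$v_{1},v_{2},\ldots,v_{k}$ in this order. A single vertex also counts as a
path. Deleting and contracting an edge $e$ give the graphs $G-e$ and $G/e$.
A {\it minor} of $G$ is the result of contracting some edges in a subgraph,
and $G$ is {\it minor-minimal} with a property if $G$ has it and no other
minor of $G$ does. A {\it $\triangle Y$-exchange} turns a graph
$G_{\triangle}$ into a graph $G_{Y}$ by replacing the edges of a triangle
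$\triangle=[uvw]$ with $Y=\ol{xu}\cup\ol{xv}\cup\ol{xw}$, where $x$ is a new
vertex. Its inverse is a {\it $Y\triangle$-exchange}.

By the work of Conway-Gordon \cite{CG83}, Sachs \cite{S84} and
Robertson-Seymour-Thomas \cite{RST95}, the minor-minimal graphs having a
nonsplittable link in every spatial embedding are those related to $K_{6}$ by
the two exchanges. They form the {\it Petersen family}. Knots behave
differently. A graph is {\it intrinsically knotted} (IK) if it has a
nontrivial knot in every spatial embedding, and $K_{7}$ is such a graph
\cite{CG83}. The graphs related to $K_{7}$ by the two exchanges form the
{\it Heawood family}. Kohara-Suzuki \cite{KS92} proved that fourteen of them
are minor-minimal IK graphs. Flapan-Naimi \cite{FN08} found a member which is
not IK, and in fact none of the other six members is IK \cite{HNTY11},
\cite{GMN14}.

The twenty members of the family are simple graphs, and they are listed with
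the exchanges between them in \cite[Section 1]{HNTY11} and
\cite[Section 1]{GMN14}. Besides $K_{7}$ we need four of them.
\begin{itemize}
\item $N_{9}$ is the union of the triangle $[789]$, the paths $\ol{174}$,
$\ol{285}$, $\ol{396}$, and the octahedron on $1,2,\ldots,6$ whose
nonadjacent pairs are $\{1,4\}$, $\{2,5\}$, $\{3,6\}$.
\item Let $M$ be the M\"obius ladder on ${\mathbb Z}_{8}=\{0,1,\ldots,7\}$,
in which $i$ is adjacent to $i\pm1$ and $i+4$. Then $N'_{10}$ consists of
$M$, a vertex $p$ joined to $0,2,4,6$, a vertex $q$ joined to $1,3,5,7$, and
the edge $\ol{pq}$.\footnote{Our $0,1,\ldots,7,p,q$ are the vertices
$1,7,4,2,6,9,3,10,5,8$ of \cite{HNTY11}. The labels of $N_{9}$ are
unchanged.}
\item $H_{12}$ results from $N_{9}$ by $\triangle Y$-exchanges at $[123]$,
$[456]$, $[789]$. We call the three new vertices $a$, $b$, $c$, respectively.
\item $C_{14}$ is the Heawood graph. Its vertex set is ${\mathbb Z}_{14}$,
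each $i$ is joined to $i+1$, and each even $i$ is also joined to $i+5$.
\end{itemize}
The list shows the following.
\begin{itemize}
\item[$(*)$] Every member can be reached from $K_{7}$, $N_{9}$ or $N'_{10}$
by $\triangle Y$-exchanges alone, and from $H_{12}$ or $C_{14}$ by
$Y\triangle$-exchanges alone.
\end{itemize}

Let us call a spatial embedding {\it plain} if all of its knots are trivial
and each of its $3$-component links has a split $2$-component sublink. A
graph without a plain embedding is {\it intrinsically knotted or completely
$3$-linked} (I(K or C3L)). Our purpose is to give a short proof of the main
theorem of \cite{HNTY11}, which is Theorem 1.2 there.

\begin{Theorem}\label{main}
{\rm (Hanaki-Nikkuni-Taniyama-Yamazaki \cite{HNTY11})}
Each member of the Heawood family is I(K or C3L) and is minor-minimal with
this property.
\end{Theorem}

The difficulty lies in the next statement, which for $N_{9}$ and $N'_{10}$ is
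\cite[Theorem 4.4]{HNTY11}. A $2$-component link is {\it odd} if its linking
number is odd. A knot is {\it odd} if the coefficient $a_{2}$ of $z^{2}$ in
its Conway polynomial is odd. Odd links are nonsplittable and odd knots are
nontrivial.

\begin{Theorem}\label{odd}
Every spatial embedding of $K_{7}$, $N_{9}$ or $N'_{10}$ contains an odd
knot, or a $3$-component link whose three $2$-component sublinks are odd.
\end{Theorem}

Two odd links in a suitable relative position form a minor called $D_{4}$,
and this forces an odd knot \cite{TY01}, \cite{F02}. In \cite{HNTY11} the two
links come from different minors in the Petersen family. They are unrelated,
so all combinations have to be examined. That proof uses ten such minors and
more than sixty subgraphs in which a $D_{4}$ must be located.

We produce both links from one odd link $\alpha\cup\beta$. Rerouting $\alpha$
gives an odd link $\alpha'\cup\beta$, and rerouting $\beta$ gives an odd link
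$\alpha\cup\beta'$. If $\alpha'=\beta'$, then we have the $3$-component link.
Otherwise the two new links turn out to form a $D_{4}$. The whole
verification consists of three applications of Lemma \ref{hub} and eight rows
of tables. We also treat $K_{7}$ and the minimality directly, so we use
neither the Conway-Gordon theorem for $K_{7}$ nor the theorem of
Kohara-Suzuki. Apart from the list of the family, we quote only the standard
Lemmas \ref{CGS}, \ref{D4} and \ref{apex}.

\begin{Remark}
\begin{enumerate}
\item The method of splitting cycles homologically in order to find a $D_{4}$
is Foisy's \cite{F02}, and it is used in \cite{HNTY11} and \cite{GMN14}.
Fleming-Mellor \cite{FM09} count links by observing that a cycle is oddly
linked with an even number of the faces of a disjoint polyhedron, and we use
this observation too. The reduction to the five graphs in $(*)$ is taken from
\cite{HNTY11}.
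\item That six members of the family are not IK is a separate result of
\cite{HNTY11} and \cite{GMN14}, shown there by drawing embeddings. We neither
use it nor reprove it.
\end{enumerate}
\end{Remark}

Section 2 recalls how plain embeddings pass from one graph to another.
Theorem \ref{odd} is proved in Section 3 and Theorem \ref{main} in Section 4.

\section{Minors, exchanges and plain embeddings}

The arguments of this section are known, see \cite{MRS88},
\cite[Lemma 3.1]{OT07} and \cite[Section 2]{HNTY11}. We include them for
completeness. A spatial embedding of $G$ induces one of each minor, by
shrinking the contracted edges to points. Each knot or link of the minor is
then ambient isotopic to the corresponding knot or link of $G$. We use this
without further comment.

\begin{Lemma}\label{plain}
The existence of a plain embedding is preserved by taking a minor, by a
$Y\triangle$-exchange, and by doubling an edge which is not a loop.
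\end{Lemma}

\begin{proof}
The first assertion follows from the remark above. For the others, thicken
the embedded $Y$, or the embedded edge, to a disk $D$ which has the end
vertices on its boundary and is otherwise disjoint from the rest of the
graph. Replace the $Y$, or the edge, by $\partial D$. The knot $\partial D$
is trivial and is split from every cycle disjoint from it. A knot or link not
having $\partial D$ as a component can be pushed across $D$ onto a knot or
link of the old embedding. Hence the new embedding is plain if the old one is.
\end{proof}

\begin{Lemma}\label{transfer}
Let $G_{\triangle}$ be simple. If $G_{Y}-e$ and $G_{Y}/e$ have plain
embeddings for all edges $e$ of $G_{Y}$, then $G_{\triangle}-e$ and
$G_{\triangle}/e$ have plain embeddings for all edges $e$ of $G_{\triangle}$.
\end{Lemma}

\begin{proof}
For $e$ outside $\triangle$, the graphs $G_{\triangle}-e$ and
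$G_{\triangle}/e$ arise from $G_{Y}-e$ and $G_{Y}/e$ by a
$Y\triangle$-exchange. For $e=\ol{uv}$, we have
$G_{\triangle}-e=G_{Y}/\ol{xw}$, and $G_{\triangle}/e$ is
$G_{Y}/\ol{xu}/\ol{xv}$ with one edge doubled. Now apply Lemma \ref{plain}.
\end{proof}

\section{Proof of Theorem \ref{odd}}

Let $D_{4}$ be the graph obtained from a $4$-cycle by doubling every edge.
We quote two results.

\begin{Lemma}\label{CGS}
{\rm (Conway-Gordon \cite{CG83}, Sachs \cite{S84})}
Every spatial embedding of $K_{6}$ or $K_{3,3,1}$ contains an odd link.
\end{Lemma}

\begin{Lemma}\label{D4}
{\rm (Taniyama-Yasuhara \cite{TY01}, Foisy \cite{F02})}
If both pairs of disjoint $2$-cycles are odd links in a spatial embedding of
$D_{4}$, then some $4$-cycle is an odd knot.
\end{Lemma}

Fix a spatial embedding of a simple graph $G$. We write $\alpha\sim\beta$,
and say that $\alpha$ {\it links} $\beta$, if $\alpha$ and $\beta$ are
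disjoint cycles forming an odd link. Sums of cycles are taken in
$H_{1}(G;{\mathbb Z}_{2})$. The linking number with $\beta$ is additive
modulo $2$ on the cycles disjoint from $\beta$. In particular, if $\beta$
links a sum of such cycles, then it links one of the summands.

\begin{Lemma}\label{ring}
Arrange four cycles in the cyclic order $\alpha,\alpha',\beta',\beta$, and
suppose that $\alpha\sim\beta'$ and $\alpha'\sim\beta$. Suppose that the four
consecutive pairs are assigned mutually disjoint paths
$P_{1},P_{2},P_{3},P_{4}$ as follows. If the two cycles meet, the path is
their intersection. If they do not, the path runs from one to the other and
its interior avoids all four cycles. Then there is an odd knot.
\end{Lemma}

\begin{proof}
Each path meets only its own two cycles, because opposite cycles are disjoint
and each nonempty intersection of consecutive cycles is one of the paths.
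Contracting the paths therefore turns the union of the cycles and the paths
into a subdivision of $D_{4}$, whose $2$-cycles come from
$\alpha,\alpha',\beta',\beta$. So Lemma \ref{D4} applies.
\end{proof}

\begin{Lemma}\label{hub}
Let $\alpha\sim\beta$, and let $v$ be a vertex outside $\alpha\cup\beta$ with
at least two neighbors on each of $\alpha$ and $\beta$. These neighbors cut
the two cycles into closed arcs. Suppose that for every such arc $A$ of
$\alpha$ and every such arc $B$ of $\beta$, some edge joins
$\alpha\setminus A$ to $\beta\setminus B$. Then there is an odd knot.
\end{Lemma}

\begin{proof}
Close up each arc of $\alpha$ by the two edges from its ends to $v$. The
resulting cycles have sum $\alpha$, so one of them, say $\alpha'$ with arc
$A$, links $\beta$. In the same way an arc $B$ of $\beta$ gives a cycle
$\beta'$ which links $\alpha$. Apply Lemma \ref{ring} with $P_{1}=A$,
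$P_{2}=v$, $P_{3}=B$, and with the given edge as $P_{4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
First let $G=K_{7}$. By Lemma \ref{CGS} two triangles link each other, and
Lemma \ref{hub} applies with the seventh vertex as $v$.

\medskip
Next let $G=N_{9}$. Every automorphism of the octahedron extends to $G$.
Deleting the edges of $[789]$ leaves a subdivision of $K_{6}$, which contains
an odd link $\alpha\cup\beta$. This link divides $1,\ldots,6$ into two
triples, and either both triples contain a nonadjacent pair or neither does.
So up to symmetry there are two cases.

\Case{1} $\alpha=[1743]$ and $\beta=[2856]$.

The vertex $9$ has the neighbors $3,7$ on $\alpha$ and $6,8$ on $\beta$, and
each of $1,4$ is adjacent to each of $2,5$. Hence Lemma \ref{hub} applies
with $v=9$.

\Case{2} $\alpha=[123]$ and $\beta=[456]$.

We have
\begin{align*}
\alpha&=[789]+[1287]+[2398]+[3179],\\
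\beta&=[789]+[4587]+[5698]+[6479].
\end{align*}
Choose a summand $\alpha'$ of $\alpha$ which links $\beta$, and a summand
$\beta'$ of $\beta$ which links $\alpha$. If both are $[789]$, then
$\alpha\cup\beta\cup[789]$ is the required $3$-component link. Otherwise, by
the automorphisms $(14)(25)(36)$ and $(123)(456)(789)$, we may take
$\alpha'=[1287]$. By the automorphism $(12)(45)(78)$ we may also take
$\beta'\neq[6479]$. Lemma \ref{ring} applies to the three remaining choices:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cccccccc}
\alpha&P_{1}&\alpha'&P_{2}&\beta'&P_{3}&\beta&P_{4}\\ \hline
{[123]}&\ol{12}&[1287]&\ol{78}&[789]&\ol{96}&[456]&\ol{43}\\
{[123]}&\ol{12}&[1287]&\ol{78}&[4587]&\ol{45}&[456]&\ol{693}\\
{[123]}&\ol{12}&[1287]&8&[5698]&\ol{56}&[456]&\ol{43}
\end{array}
\]

\medskip
Finally let $G=N'_{10}$. The symmetries $i\mapsto k\pm i$ of $M$ extend to
$G$, interchanging $p$ and $q$ when $k$ is odd. We call the images of
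$[01234]$ under these symmetries {\it pentagons}, and those of $[0154]$
{\it squares}. Every chordless cycle of $M$ is one of these. Indeed, it uses
an edge from some $i$ to $i+4$, so by symmetry we may suppose that it
contains $\ol{104}$. If it passes through $5$, it is $[0154]$. If not, it
contains $\ol{21043}$ and is $[01234]$.

Since $M-\ol{04}$ is a subdivision of $K_{3,3}$, the graph $G/\ol{pq}$
contains a subdivision of $K_{3,3,1}$, and hence an odd link. One component
avoids the contracted edge. Thus some cycle of $M$ links a cycle of $G$. A
shortest such cycle of $M$ is chordless by additivity, so it is a pentagon or
a square.

\Case{1} Some pentagon $\alpha$ links a cycle.

We may take $\alpha=[23456]$. The only cycles disjoint from $\alpha$ are
$[01qp]$, $[07qp]$ and their sum, so $\alpha$ links one of the first two. By
the symmetry $i\mapsto -i$ we may assume that it links $\beta=[01qp]$. The
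vertex $7$ has the neighbors $3,6$ on $\alpha$ and $0,q$ on $\beta$. The edges
$\ol{21}$, $\ol{2p}$, $\ol{51}$, $\ol{4p}$ show that Lemma \ref{hub} applies
with $v=7$.

\medskip
From now on suppose that no pentagon links a cycle. Then some square does,
say $\alpha=[2376]$. The other six vertices span a prism with the faces
\[
[0154],\quad [p04],\quad [q15],\quad [01qp],\quad [45qp].
\]
These generate the homology of the prism and have sum zero, so $\alpha$ links
at least two of them. It does not link $[01qp]$, because
$\alpha=[23456]+[34567]$ is a sum of two pentagons disjoint from $[01qp]$. By
the symmetry $i\mapsto i+4$ it does not link $[45qp]$ either. Therefore
\begin{equation}\label{two}
\text{$\alpha$ links at least two of $[0154]$, $[p04]$ and $[q15]$.}
\end{equation}

\Case{2} $\alpha$ links $\beta=[0154]$.

By (\ref{two}) and the symmetry $i\mapsto 1-i$, we may assume that $\alpha$
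links $\beta'=[p04]$. The argument for (\ref{two}) applies equally to the
square $\beta$, and shows that $\beta$ links $\alpha'=[p26]$ or
$\alpha'=[q37]$. Lemma \ref{ring} applies to both:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cccccccc}
\alpha&P_{1}&\alpha'&P_{2}&\beta'&P_{3}&\beta&P_{4}\\ \hline
{[2376]}&\ol{26}&[p26]&p&[p04]&\ol{04}&[0154]&\ol{1q3}\\
{[2376]}&\ol{37}&[q37]&\ol{qp}&[p04]&\ol{04}&[0154]&\ol{12}
\end{array}
\]

\Case{3} $\alpha$ links both $\beta=[p04]$ and $\beta'=[q15]$.

The cycle $\beta$ links a summand $\alpha'$ of
\[
\alpha=[q15]+[q37]+[q123]+[q567]+[1265].
\]
If $\alpha'=[q15]$, then $\alpha\cup\beta\cup[q15]$ is the required
$3$-component link. The symmetry $i\mapsto i+4$ preserves
$\alpha,\beta,\beta'$ and interchanges $[q123]$ and $[q567]$. So three
choices remain, and Lemma \ref{ring} applies to each:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cccccccc}
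\alpha&P_{1}&\alpha'&P_{2}&\beta'&P_{3}&\beta&P_{4}\\ \hline
{[2376]}&\ol{37}&[q37]&q&[q15]&\ol{54}&[p04]&\ol{p6}\\
{[2376]}&\ol{23}&[q123]&\ol{q1}&[q15]&\ol{54}&[p04]&\ol{p6}\\
{[2376]}&\ol{26}&[1265]&\ol{15}&[q15]&\ol{qp}&[p04]&\ol{43}
\end{array}
\]
By (\ref{two}) there is no further case.
\end{proof}

\section{Proof of Theorem \ref{main}}

A graph is {\it $2$-apex} if deleting at most two vertices makes it planar.

\begin{Lemma}\label{apex}
{\rm (Blain et al.\ \cite{B07}, Ozawa-Tsutsumi \cite{OT07})}
A $2$-apex graph is not IK.
\end{Lemma}

\begin{Lemma}\label{sinks}
Let $G$ be $H_{12}$ or $C_{14}$. Then $G-e$ and $G/e$ have plain embeddings
for every edge $e$.
\end{Lemma}

\begin{proof}
Neither graph has three disjoint cycles. Indeed, $C_{14}$ has girth six,
while $H_{12}$ has no triangle and its vertex $c$ lies on no $4$-cycle. Hence
no minor of $G$ has three disjoint cycles, and by Lemma \ref{apex} it suffices
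to show that $G-e$ and $G/e$ are $2$-apex. We use the fact that $K_{3,3}$
becomes planar when any edge is deleted or contracted.

Delete the vertices $2$ and $3$ from $H_{12}$. Apart from the pendant edge
$\ol{a1}$, what remains is $K_{3,3}$ with the parts $\{1,b,c\}$ and
$\{5,6,7\}$, in which three edges are subdivided as $\ol{b47}$, $\ol{c85}$,
$\ol{c96}$. The edges $\ol{15}$, $\ol{17}$, $\ol{b5}$, $\ol{c7}$ are not
subdivided, so the claim holds for them. Their orbits under the automorphisms
$(123)(456)(789)$ and $(14)(25)(36)(ab)$ contain all edges of $H_{12}$.

Delete the vertices $0$ and $7$ from $C_{14}$. What remains is the hexagon
$[3\ 4\ 9\ 10\ 11\ 12]$ together with the paths $\ol{3\ 2\ 1\ 10}$,
$\ol{4\ 5\ 6\ 11}$ and $\ol{9\ 8\ 13\ 12}$. This is a subdivision of
$K_{3,3}$ in which $\ol{3\ 4}$ is not subdivided. The claim follows because
the Heawood graph is edge-transitive.
\end{proof}

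\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ belong to the Heawood family. By $(*)$, some $Y\triangle$-exchanges
turn $G$ into $K_{7}$, $N_{9}$ or $N'_{10}$. These three graphs have no plain
embedding by Theorem \ref{odd}, so $G$ has none by Lemma \ref{plain}. Thus
$G$ is I(K or C3L).

By $(*)$ and Lemmas \ref{sinks} and \ref{transfer}, all the graphs $G-e$ and
$G/e$ have plain embeddings. Since $G$ has no isolated vertex, every minor of
$G$ other than $G$ itself is a minor of one of them, and so has a plain
embedding by Lemma \ref{plain}. Thus $G$ is minor-minimal.
\end{proof}

\begin{Remark}
The use of $2$-apex graphs for minimality is suggested in
\cite[Remark 4.5]{HNTY11}. There it rests on Mattman's theorem \cite{M11}
that all graphs with at most twenty edges are $2$-apex. In Lemma \ref{sinks},
one pair of vertices in each of the two graphs replaces that theorem.
\end{Remark}

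\end{document}
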